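\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\mb}{m_\text{B}}
\newcommand{\mi}{m_\text{I}}
\newcommand{\gib}{g_\text{IB}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\vec}[1]{\bm{#1}}

\begin{document}

\title{Suppression of multi-phonon scattering for impurity dynamics\\ in a low-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation of an impurity weakly coupled to a one- or two-dimensional Bose gas at
finite temperature. Infrared-divergent two-phonon scattering has been predicted to dominate this
relaxation above a temperature $T_\text{2ph}$ that vanishes with growing system size. We show that
it does not. For a smooth boson interaction we prove that all multi-phonon processes together change
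the golden-rule evolution of the impurity energy distribution by a relative amount of order
$1/n\xi^d$, times a logarithm in one dimension, uniformly in the system size. Here $n$ is the density
and $\xi$ the healing length. The proof assumes no condensate and uses no expansion in the boson
interaction. It follows that $T_\text{2ph}$ is at least of order $\mu\,(n\xi^d)^{2/(d+4)}$, with $\mu$
the chemical potential, and that a heavy impurity prethermalizes as it does in three dimensions.
To leading order in $1/n\xi^d$ we also find the complete two-phonon amplitude, and from it the
friction on a heavy impurity in two dimensions, which crosses over from $T^6$ to $T\ln T$.
\end{abstract}

\maketitle

\section{Introduction}

An atom moving through an ultracold Bose gas is an open quantum system whose bath can be controlled
in the laboratory. It is the starting point for the physics of Bose polarons and for schemes that
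use single atoms to probe a superfluid. How the atom relaxes depends on how many phonons take part
in each collision, because processes with one and with several phonons obey different kinematic
constraints.

Lausch, Widera and Fleischhauer showed that in three dimensions (3D) two-phonon scattering is slower
than single-phonon scattering by a factor $1/n\xi^3$ \cite{Lausch3D}. A heavy impurity therefore
first cools to a prethermalized state and reaches equilibrium much later. In Ref.~\cite{Lausch} the
same authors reached the opposite conclusion for lower dimensions. For a gas of radius $R$ they
obtained thermal two-phonon rates growing as $(R/\xi)^3$ in 1D and as $R/\xi$ in 2D, which they
attributed to the Mermin-Wagner-Hohenberg (MWH) theorem \cite{MW,Hohenberg}. Their crossover
temperature $T_\text{2ph}$ to two-phonon dominated dynamics vanishes for $R\to\infty$, and the
separation of time scales is lost.

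It is known from the theory of liquid helium that a two-phonon amplitude must include the
interaction among the phonons \cite{LK,BaymEbner,Castin}, which is omitted in Ref.~\cite{Lausch}.
For a subsonic impurity in 1D the consistent leading-order calculation gives a finite friction
proportional to $T^4$ \cite{CNF,GK}. Petkovi\'c and Ristivojevic extended it to a wide range of
temperatures \cite{PR16} and, for a heavy impurity, to strong coupling \cite{PR23}. These results do
not cover the cooling of a supersonic impurity or the 2D gas, for which recent finite-temperature
polaron theory still works with an infrared cutoff \cite{Velasco}. They also leave open whether
divergences return at higher orders. The rigorous derivations of Bogoliubov theory and of the
Fr\"ohlich model in Refs.~\cite{Seiringer,DN,MS,LPS} do not settle this, since there the volume is
fixed or the density grows with it.

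Here we treat the impurity in golden-rule approximation, as in Ref.~\cite{Lausch}, but keep the
exact thermal state and the exact dynamics of the gas. Our main result, eq.~(\ref{eq:main}), bounds
the sum of all multi-phonon contributions to the collision integral by a quantity of order
$1/n\xi^d$, up to a logarithm in 1D. The bound holds for subsonic and supersonic momenta and does not
depend on the system size. It gives lower bounds on $T_\text{2ph}$ and on the lifetime of the
prethermalized state. We first show in perturbation theory how the divergences cancel, and evaluate
the remaining two-phonon rates in 2D (Sec.~\ref{sec:soft}). The rigorous results
(Sec.~\ref{sec:cross} and the Appendices) do not rely on that calculation.

\section{Model and scattering rates}
\label{sec:model}

We consider bosons in a periodic box of side $L$ in $d\le3$ dimensions, in the grand-canonical
Gibbs state at temperature $T>0$. The length $L$ corresponds to the period $2R$ used in
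Ref.~\cite{Lausch}. We set $\hbar=k_\text{B}=1$ and measure energies in units of $\mu$ and lengths in
units of $\xi=(2\mb\mu)^{-1/2}$. Then $2\mb=1$ and
\begin{equation}
\cH=H_\text{kin}+H_\text{int}-N,\qquad H_\text{kin}=\sum_j\vec p_j^{\,2},\qquad
H_\text{int}=\lambda\sum_{j<l}U(\vec x_j-\vec x_l).
\end{equation}
The Fourier transform of $U$ is normalized to $\hat U(0)=1$, so that $\lambda=g/(\mu\xi^d)$ for a
boson coupling $g$. The small parameter of the problem will be
\begin{equation}
\eta=\lambda\Theta,\qquad \Theta=(1+T)^{2+d/2}.
\end{equation}
The mean density $n=\av N/L^d$ obeys $\lambda n=1+O(\sqrt\eta)$, see eq.~(\ref{eq:energy}), and thus
$\lambda\simeq1/n\xi^d$.

We take a fixed smooth, isotropic and integrable $U$ with
\begin{equation}
U>0,\quad (1+|\vec x|)^{|\alpha|}|\partial^\alpha U|\le C_\alpha U\ \ \text{for all }\alpha,\qquad
\hat U>0,\quad |\partial^\alpha\hat U|\le C\hat U\ \ \text{for }|\alpha|\le2,
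\label{eq:U}
\end{equation}
and periodize it over the box. An example is the soft-core van der Waals potential
$U\propto(x^2+a^2)^{-3}$ of any range $a>0$, whose transform is the Bessel function
$\hat U\propto(ak)^{3-d/2}K_{3-d/2}(ak)$.

An impurity with position $\vec r$ and kinetic energy $\epsilon_p=p^2/2\mi$ couples to the density
$\rho_{\vec q}=\sum_je^{-i\vec q\cdot\vec x_j}$ through
$\gib L^{-d}\sum_{\vec q}e^{i\vec q\cdot\vec r}\rho_{\vec q}$. The sum runs over the box momenta with
$0<q\le\Lambda$, where $\Lambda$ is an arbitrary fixed ultraviolet cutoff. We treat the impurity
momentum as continuous, which amounts to averaging over its boundary phase. To second order in $\gib$
the rates in the Boltzmann equation are \cite{VanHove}
\begin{equation}
\Gamma(\vec p\to\vec p-\vec q)=\frac{2\pi\Gamma_0}{L^d}\,S(\vec q,\epsilon_p-\epsilon_{\vec p-\vec q}),
\qquad
S(\vec q,\omega)=\frac1{\av N}\sum_{i,f}\pi_i\,|\langle f|\rho_{\vec q}|i\rangle|^2\,\delta(\omega-E_f+E_i).
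\label{eq:rate}
\end{equation}
Here $\Gamma_0=\gib^2n$, the states $|i\rangle,|f\rangle$ are exact eigenstates of $\cH$, and $\pi_i$
are their Gibbs weights. Equation~(\ref{eq:rate}) contains processes with any number of phonons,
together with all virtual corrections within the gas.

Cooling and prethermalization are properties of the distribution of impurity energies. For an
isotropic momentum distribution $f(\epsilon_p)$, the mean of an observable $\varphi(\epsilon_p)$
changes at the rate
\begin{equation}
\cC[f,\varphi]=\int\! d^dp\,f(\epsilon_p)\sum_{\vec q}\Gamma(\vec p\to\vec p-\vec q)
\bigl[\varphi(\epsilon_{\vec p-\vec q})-\varphi(\epsilon_p)\bigr].
\label{eq:C}
\end{equation}
For example, $\varphi(\epsilon)=-\epsilon$ gives the cooling power. The single-phonon (Fr\"ohlich)
value $\cC_\text{1ph}$ follows on replacing $S$ by
\begin{equation}
S_\text{1ph}=W_q^2\bigl[(1+\bar n_q)\delta(\omega-\omega_q)+\bar n_q\delta(\omega+\omega_q)\bigr],
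\qquad \omega_q^2=q^4+2\lambda n\,q^2\hat U(q),\qquad W_q^2=\frac{q^2}{\omega_q},
\end{equation}
with $\bar n_q=(e^{\omega_q/T}-1)^{-1}$. The natural scale of the single-phonon rates is
$\Gamma_0(1+T)$ \cite{Lausch}.

Let $u_q=\omega_q/q$ be the phase velocity. In a single-phonon process the mean of the initial and
final impurity momenta has the component $\pm\mi u_q$ along $\vec q$. Both momenta are therefore at
least
\begin{equation}
p_*=\inf_{0<q\le\Lambda}\left(\mi u_q-\frac q2\right),
\end{equation}
which is positive for $\mi>\mb$. In the contact limit this is the critical momentum
$c\,(\mi^2-\mb^2)^{1/2}$ of Ref.~\cite{Lausch3D}, with $c=\sqrt2$ the speed of sound. The window
$p<p_*$ can be filled only by multi-phonon processes.

Our calculations start from the exact equation of motion of the density. For given $\vec q$ let
$P_j$, $\partial$ and $k_\parallel$ denote the components of $\vec p_j$, $\nabla$ and $\vec k$ along
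$\vec q$, and write $e_j=e^{-i\vec q\cdot\vec x_j}$ and $\delta\rho(\vec x)=\rho(\vec x)-n$. Two
commutators give
\begin{align}
[\cH,\rho_{\vec q}]&=-q\sum_je_j(2P_j-q),\\
[\cH,[\cH,\rho_{\vec q}]]&=q^4\rho_{\vec q}+4q^2\sum_jP_je_jP_j-2iq\sum_je_j\,\partial_jH_\text{int}.
\end{align}
The last sum equals
$\lambda\iint e^{-i\vec q\cdot\vec x}\,\partial U(\vec x-\vec y)\rho(\vec x)\rho(\vec y)$. We insert
$\rho=n+\delta\rho$ and symmetrize the quadratic term in $\vec x$ and $\vec y$. This yields
\begin{equation}
[\cH,[\cH,\rho_{\vec q}]]-\omega_q^2\rho_{\vec q}=q^2(4A+B),
\label{eq:eom}
\end{equation}
\begin{equation}
A=\sum_jP_je_jP_j,\qquad
B=\lambda\iint e^{-i\vec q\cdot\vec x}\,b(\vec x-\vec y)\,\delta\rho(\vec x)\delta\rho(\vec y),\qquad
b(\vec r)=\frac iq\bigl(e^{i\vec q\cdot\vec r}-1\bigr)\partial U(\vec r).
\end{equation}
The right-hand side of eq.~(\ref{eq:eom}) involves only density fluctuations and gradients of the
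Bose field. The phase itself, whose fluctuations diverge according to the MWH theorem, does not
appear.

\section{Scattering of long-wavelength phonons}
\label{sec:soft}

In this section we work to leading order in $\lambda$, so that $\lambda n=1$. Between exact
eigenstates with energy difference $\Omega$, eq.~(\ref{eq:eom}) reads
$\langle f|\rho_{\vec q}|i\rangle=q^2\langle f|4A+B|i\rangle/(\Omega^2-\omega_q^2)$. Neither $A$ nor
$B$ has a part linear in the fluctuations. Their leading two-phonon matrix elements can therefore be
evaluated with free phonons, and the three-phonon vertex is then included automatically.

We use the density-phase representation, which needs no condensate \cite{Popov,MoraCastin}:
\begin{equation}
\delta\rho=\frac{\sqrt n}{L^{d/2}}\sum_{\vec k}W_k\bigl(a_{\vec k}e^{i\vec k\cdot\vec x}+\text{h.c.}\bigr),
\qquad
\theta=\frac1{2i\sqrt n\,L^{d/2}}\sum_{\vec k}W_k^{-1}\bigl(a_{\vec k}e^{i\vec k\cdot\vec x}-\text{h.c.}\bigr).
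\end{equation}
To quadratic order $A=\int e^{-i\vec q\cdot\vec x}[(\partial\delta\rho)^2/4n+n(\partial\theta)^2]$.
Let $\sigma=+1$ label the creation of a pair $\vec k,\vec k'$ and $\sigma=-1$ the scattering
$\vec k\to\vec k'$. The gas receives the momentum $\vec q=\vec k'+\sigma\vec k$ and the energy
$\Omega=\omega_{k'}+\sigma\omega_k$. The matrix elements are
\begin{equation}
4A\to2k_\parallel k'_\parallel\Bigl(\frac1{W_kW_{k'}}-\sigma W_kW_{k'}\Bigr),\qquad
B\to2W_kW_{k'}\beta,\qquad
\beta=\frac{k'_\parallel\hat U(k')+\sigma k_\parallel\hat U(k)}q .
\end{equation}
For a contact interaction $\beta=1$. The complete two-phonon amplitude of the impurity is thus
$\gib\cM_\sigma/L^d$ with
\begin{equation}
\cM_\sigma=\frac{2q^2\,W_kW_{k'}}{\Omega^2-\omega_q^2}
\left[\beta+k_\parallel k'_\parallel\left(\frac{\omega_k\omega_{k'}}{k^2k'^2}-\sigma\right)\right].
\label{eq:M}
\end{equation}
There are two simple checks for contact interactions. At large momenta $\cM_-\to1$, the free-particle
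value. For elastic backscattering in 1D, $\cM_-=W_k^2$, which agrees with eq.~(17) of
Ref.~\cite{PR16} for infinite impurity mass.

Reference~\cite{Lausch} uses instead the direct vertex
$\frac12(W_kW_{k'}-\sigma W_k^{-1}W_{k'}^{-1})$, which grows as $(kk')^{-1/2}$ at small momenta. It
leaves out the process in which the impurity emits one virtual phonon, with amplitude
$\propto\gib\sqrt n$, that is then converted by the three-phonon vertex $\propto1/\sqrt n$. This
process is of the same order as the direct one and cancels its singular part. Indeed, if the impurity
starts or ends at a given momentum in the window $p<p_*$, then $\omega_q^2-\Omega^2$ is at least a
positive constant times $q^2$. The square bracket in eq.~(\ref{eq:M}) is bounded at small $k,k'$, so
that $\cM_\sigma=O(\sqrt{kk'})$. Table~\ref{tab:IR} compares the resulting integral kernels. The
complete rates converge in the infrared in every dimension.

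\begin{table}[h]
\begin{tabular}{|c|c||c|c|c|}
\hline
 & & \textbf{1D} & \textbf{2D} & \textbf{3D}\\ \hline
direct vertex \cite{Lausch} & $T=0$ & $(kk')^{-1}$ & $1$ & $kk'$\\
 & $T>0$ & $(kk')^{-2}$ & $(kk')^{-1}$ & $1$\\ \hline
complete amplitude, eq.~(\ref{eq:M}) & $T=0$ & $kk'$ & $(kk')^2$ & $(kk')^3$\\
 & $T>0$ & $1$ & $kk'$ & $(kk')^2$\\ \hline
\end{tabular}
\caption{Behavior for $k,k'\to0$ of the two-phonon kernel
$(kk')^{d-1}|\text{amplitude}|^2(1+\bar n_k)(1+\bar n_{k'})$ for transitions into or out of the
window $p<p_*$.}
\label{tab:IR}
\end{table}

For a slow, very heavy impurity in a 2D gas with contact interactions the angular integrals can be
done exactly. The collisions are elastic, $k'=k$. With the scattering angle $\vartheta$ one has
$q^2=2k^2(1-\cos\vartheta)$ and $k'_\parallel=-k_\parallel=q/2$, so that
\begin{equation}
\cM_-=W_k^2\left[1-\frac{1+\cos\vartheta}{z}\right]
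=\frac{W_k^2}{k^2}\left[1+k^2-\frac{s^2}z\right],\qquad
z=1+k^2(1-\cos\vartheta),\quad s=\sqrt{1+2k^2}.
\end{equation}
The angular averages $\overline z=1+k^2$, $\overline{z^{-1}}=1/s$ and
$\overline{z^{-2}}=(1+k^2)/s^3$ give
\begin{equation}
\overline{\cM_-^2}=W_k^4\,\frac{1+s^2}{(1+s)^2},\qquad
\overline{(1-\cos\vartheta)\cM_-^2}=W_k^4\left[1-\frac{4s}{(1+s)^3}\right].
\end{equation}
The collision rate is
$\Gamma_\text{2ph}=2\pi\gib^2(2\pi)^{-4}\int d^2k\,d^2k'\,\cM_-^2\,\bar n_k(1+\bar n_{k'})\,\delta(\omega_k-\omega_{k'})$.
By the Einstein relation, the friction coefficient $\gamma$ in $\vec F=-\gamma\vec v$ is the same
integral with the additional weight $q^2/4T$. Using $d\omega_k/dk=2(1+k^2)/\sqrt{2+k^2}$ we obtain
\begin{align}
\Gamma_\text{2ph}&=\frac{\gib^2}{2\pi}\int_0^\infty\!dk\,
\frac{k^4\,\bar n_k(1+\bar n_k)}{\sqrt{2+k^2}\,(1+s)^2},
\label{eq:G2}\\
\gamma&=\frac{\gib^2}{8\pi T}\int_0^\infty\!dk\,
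\frac{k^6\,\bar n_k(1+\bar n_k)}{(1+k^2)\sqrt{2+k^2}}\left[1-\frac{4s}{(1+s)^3}\right].
\label{eq:gamma}
\end{align}
Neither expression depends on the system size. At low temperature
$\int_0^\infty dk\,k^j\bar n_k(1+\bar n_k)\simeq j!\,\zeta(j)(T/c)^{j+1}$, while at high temperature
the integrand of eq.~(\ref{eq:gamma}) is dominated by $k^3\bar n_k(1+\bar n_k)$. Restoring units,
\begin{equation}
\Gamma_\text{2ph}\simeq\frac{\pi^3}{60}\frac{\gib^2T^5}{\mb^2c^8},\qquad
\gamma\simeq\frac{\pi^5}{42}\frac{\gib^2T^6}{\mb^2c^{10}}\qquad(T\ll\mu),
\end{equation}
and $\Gamma_\text{2ph}\propto T^2$, $\gamma\simeq(\mb^3\gib^2T/2\pi)\ln(T/\mu)$ for $T\gg\mu$, as long
as density fluctuations remain small. The velocity of a slow heavy impurity relaxes in the time
$\mi/\gamma$.

For a supersonic impurity this calculation is not sufficient. The denominator of eq.~(\ref{eq:M})
can vanish, and real two-phonon emission must then be combined with virtual corrections to the
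single-phonon rate. The calculation also says nothing about higher orders. We now bound all these
contributions together.

\section{Cross-over temperature to multi-phonon scattering}
\label{sec:cross}

\textbf{Theorem.} \emph{Let $d\le3$ and let $U$ satisfy eq.~(\ref{eq:U}). Let $f$ and $\varphi$ be
three times continuously differentiable functions of the energy, with $f$ of compact support. There
are constants $\eta_0>0$ and $C$ such that, whenever $\eta\le\eta_0$ and $L^d\ge\ln(1/\lambda)$,}
\begin{equation}
\bigl|\cC[f,\varphi]-\cC_\text{1ph}[f,\varphi]\bigr|\le C\,\Gamma_0(1+T)\,\eta\,\ell_d,
\qquad \ell_1=\ln(1/\eta),\quad\ell_2=\ell_3=1.
\label{eq:main}
\end{equation}
\emph{The constants depend only on $U$, $\Lambda$, $\mi$, the support of $f$ and bounds on the
derivatives of $f$ and $\varphi$ up to third order. They do not depend on $L$, $T$ or $\lambda$.}

\medskip
The truncated model of Ref.~\cite{Lausch} violates this bound. There, processes with one hard and
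one soft phonon contribute to the cooling power of a supersonic impurity with a factor
$\int d^dk\,(1+2\bar n_k)W_k^{-2}$. At $T>0$ this factor grows as $\ln L$ in 2D and as $L$ in 1D.

\emph{Proof.} By the $f$-sum rule and detailed balance,
\begin{equation}
d\nu_{\vec q}=\frac{\omega\,(1-e^{-\omega/T})}{2q^2}\,S(\vec q,\omega)\,d\omega
\label{eq:nu}
\end{equation}
is an even probability measure. In the single-phonon theory it is supported at $\pm\omega_q$. In
terms of $u=\omega/q$, we show in Appendix~\ref{app:mom} that for $0<q\le\Lambda$
\begin{equation}
\left|\int(u^2-u_q^2)\,d\nu_{\vec q}\right|\le C\eta,\qquad
\int(u^2-u_q^2)^2\,d\nu_{\vec q}\le\frac{C\eta}{q^2}.
\label{eq:moments}
\end{equation}

In eq.~(\ref{eq:C}) we change variables to $\bar{\vec p}=\vec p-\vec q/2$. Energy conservation fixes
$\bar p_\parallel=\mi u$ and contributes the Jacobian $\mi/q$. The initial and final energies are
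$\bar\epsilon\pm\omega/2$, where $\bar\epsilon=\mi u^2/2+(\bar p_\perp^2+q^2/4)/2\mi$. We denote the
values of $f$ and $\varphi$ at these energies by $f_\pm$ and $\varphi_\pm$. Since $\nu_{\vec q}$ is
even, only the even part of the integrand contributes. With
$(1-e^{-\omega/T})^{-1}=\frac12+\frac12\coth(\omega/2T)$ we find
\begin{equation}
\cC[f,\varphi]=-\frac{\pi\mi\Gamma_0}{L^d}\sum_{\vec q}q\int K_q(u)\,d\nu_{\vec q},
\label{eq:CK}
\end{equation}
\begin{equation}
K_q(u)=\int d^{d-1}\bar p_\perp\,\frac{\varphi_+-\varphi_-}\omega
\left[f_++f_-+\frac{f_+-f_-}\omega\,F(\omega)\right],\qquad F(\omega)=\omega\coth\frac\omega{2T}.
\end{equation}
In 1D the transverse integral is absent. The same formula with $K_q(u_q)$ in place of the integral
over $\nu_{\vec q}$ gives $\cC_\text{1ph}$.

The support of $f$ confines $u$ and $\bar p_\perp$ to a bounded set. The difference quotients, such
as $(f_+-f_-)/\omega=\int_{-1/2}^{1/2}f'(\bar\epsilon+t\omega)\,dt$, have two bounded derivatives in
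$u$, uniformly in $q$. Moreover $F\le|\omega|+2T$, $|F'|\le1$ and $|\omega F''|\le C$ for all $T$,
and $u_q$ is bounded above and away from zero for $q\le\Lambda$. Hence $K_q$ is even and bounded by
$C(1+T)$, and its first two derivatives obey the same bound for $|u|\ge u_q/2$. We use Taylor's
formula in the variable $u^2$ in that region, and the boundedness of $K_q$ outside it. For all $u$
this gives
\begin{equation}
\Bigl|K_q(u)-K_q(u_q)-\frac{K_q'(u_q)}{2u_q}(u^2-u_q^2)\Bigr|\le C(1+T)(u^2-u_q^2)^2 .
\end{equation}
Equation~(\ref{eq:moments}), combined with the trivial bound on $K_q$, now yields
\begin{equation}
\left|\int K_q\,d\nu_{\vec q}-K_q(u_q)\right|\le C(1+T)\min\left(1,\frac\eta{q^2}\right).
\end{equation}
This gives no control over the modes with $q<\sqrt\eta$, but they are suppressed by the factor $q$
in eq.~(\ref{eq:CK}). A sum of a decreasing function of $q$ over the nonzero box momenta is at most
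$CL^d$ times its integral. Therefore
\begin{equation}
\frac1{L^d}\sum_{\vec q}q\min\left(1,\frac\eta{q^2}\right)
\le C\int_{q\le\Lambda}\!d^dq\,\min\left(\sqrt\eta,\frac\eta q\right)\le C\eta\,\ell_d ,
\end{equation}
which proves eq.~(\ref{eq:main}). \hfill$\square$

\medskip
The two-phonon rates of Sec.~\ref{sec:soft} are of order $\gib^2=\lambda\Gamma_0$. Perturbation
theory thus shows that the power of $\lambda$ in eq.~(\ref{eq:main}) is attained.

We define $T_\text{2ph}$ as the lowest temperature at which $|\cC-\cC_\text{1ph}|$ reaches a
prescribed fraction of the single-phonon scale $\Gamma_0(1+T)$, for given $f$ and $\varphi$. This
definition counts collisions by their effect on the energy distribution. A total collision rate would
also count events with arbitrarily small energy transfer. By the theorem the crossover cannot occur
while $\eta$ is below a fixed constant. For large $n\xi^d$ and all $L^d\ge\ln(1/\lambda)$ we thus
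have
\begin{equation}
\frac{T_\text{2ph}}\mu\bigg|_\text{1D}\ge C_1\,(n\xi)^{2/5},\qquad
\frac{T_\text{2ph}}\mu\bigg|_\text{2D}\ge C_2\,(n\xi^2)^{1/3},
\label{eq:T2ph}
\end{equation}
with positive constants $C_1$ and $C_2$. These bounds replace the laws $T_\text{2ph}\propto R^{-3}$
and $T_\text{2ph}\propto R^{-1}$ of Ref.~\cite{Lausch}. We do not expect the exponents to be optimal.
Extrapolating the high-temperature form of eq.~(\ref{eq:G2}) suggests that in 2D the crossover occurs
only at $T\sim\mu\,n\xi^2$, the scale of quantum degeneracy.

We finally bound the lifetime of the prethermalized state. For finite $L$ the energy delta functions
need a width before the Boltzmann equation defines a time evolution. We convolve the even function
$e^{-\omega/2T}S(\vec q,\omega)$ with a smooth, even, normalized peak of small support. This keeps
detailed balance and makes the rates bounded. At fixed $L$ it changes $\cC$ by an amount that
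vanishes with the width, so eq.~(\ref{eq:main}) continues to hold for all sufficiently small widths.

\medskip
\textbf{Corollary.} \emph{Under the assumptions of the theorem let $\mi>\mb$, $T\ge T_0>0$ and
$0<p_2<p_1<p_*$. Let the initial momentum distribution $f_0$, not necessarily isotropic, be bounded,
of compact support and zero for $p<p_1$. Then for all $t\ge0$}
\begin{equation}
\text{Prob}\,(p\le p_2\text{ at time }t)\le C\,\Gamma_0(1+T)\,\eta\,\ell_d\;t ,
\label{eq:pretherm}
\end{equation}
\emph{where $C$ may depend on $T_0$, $p_1$, $p_2$ and $f_0$, but not on $L$, $T$ or $\lambda$.}

\medskip
\emph{Proof.} We use the standard Dirichlet-form estimate for reversible processes. Choose a smooth
$\chi(\epsilon_p)$ that equals $1$ for $p\le p_2$ and $0$ for $p\ge p_1$. The transition kernel $G_t$
of the Boltzmann equation is symmetric with respect to the weight $f_\text{eq}=e^{-\epsilon_p/T}$.
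Let $(\cdot,\cdot)$ be the scalar product with this weight. Then
\begin{equation}
\bigl(\chi,(1-G_t)\chi\bigr)
=\frac12\iint f_\text{eq}(\vec p)\,G_t(\vec p,\vec p')\,[\chi(\vec p)-\chi(\vec p')]^2
\ge\int_{p\ge p_1}\int_{p'\le p_2}f_\text{eq}(\vec p)\,G_t(\vec p,\vec p').
\end{equation}
By the spectral theorem and $1-e^{-x}\le x$, the left-hand side is at most
$-t\,\cC[f_\text{eq}\chi,\chi]$. Single-phonon transitions connect only momenta at which $\chi=0$,
so $\cC_\text{1ph}[f_\text{eq}\chi,\chi]=0$. The derivatives of $f_\text{eq}\chi$ are bounded
uniformly for $T\ge T_0$, and $f_0\le Cf_\text{eq}$. Equation~(\ref{eq:pretherm}) now follows from
eq.~(\ref{eq:main}). \hfill$\square$

\medskip
At fixed temperature the region $p\le p_2$ carries a finite fraction of the equilibrium weight. The
thermalization time therefore exceeds the single-phonon time $1/[\Gamma_0(1+T)]$ by a factor at least
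of order $n\xi^2$ in 2D and $n\xi/\ln(n\xi)$ in 1D, however large the system is.

\section{Summary and conclusions}

An impurity couples to the density of a Bose gas, and the density responds only to gradients of the
phase. The long-wavelength phase fluctuations that destroy the condensate in low dimensions
therefore do not speed up the relaxation of the impurity. The divergent two-phonon rates found
earlier result from keeping the quadratic impurity vertex while dropping the cubic vertex of the gas.

Within the golden-rule kinetic equation we have proved that all multi-phonon processes together are
a correction of relative order $1/n\xi^d$, up to a logarithm in 1D, uniformly in the system size. The
crossover temperature is bounded below by eq.~(\ref{eq:T2ph}), and prethermalization persists in one
and two dimensions. The amplitude (\ref{eq:M}) and the 2D rates (\ref{eq:G2}) and (\ref{eq:gamma})
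are leading-order perturbative results.

The proof is for a homogeneous gas with a smooth interaction and a fixed ultraviolet cutoff on the
momentum transfer. Its constants are not uniform in the limit of zero range, and we do not know
whether the logarithm in 1D is necessary. As in Ref.~\cite{Lausch}, processes with two impurity
vertices are neglected. Their amplitude is smaller by a factor of order $\gib\mb/g\mi$, and for a
subsonic impurity in 1D they are included in Ref.~\cite{PR16}.

\appendix

\section{Equilibrium estimates}
\label{app:eq}

We assume $\eta\le\eta_0$ with $\eta_0$ small, and $L^d\ge\ln(1/\lambda)$. In particular $L\ge1$,
$\lambda T\le1$ and $\lambda U(0)\le1$. Constants depend only on $U$ and $\Lambda$. We write
$\cV=\Theta L^d$ and
\begin{equation}
\Phi=\lambda\,U*\rho,\qquad
\Phi_j=\lambda\sum_{l\ne j}U(\vec x_j-\vec x_l)=\Phi(\vec x_j)-\lambda U(0),\qquad
Q=\frac\lambda2\iint U\,\delta\rho\,\delta\rho\ge0 .
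\end{equation}
By eq.~(\ref{eq:U}) there is a constant $\kappa$ with
\begin{equation}
|\nabla U|\le\kappa U,\qquad
\Phi(\vec y)\ge e^{-\kappa|\vec x-\vec y|}\Phi(\vec x),\qquad
U(\vec x+\vec y)\le(1+|\vec y|)^{2\kappa}U(\vec x).
\label{eq:slow}
\end{equation}
Also, $\hat U\le1$ decays faster than any power, and $\hat U(\vec k+\vec q)\le C\hat U(\vec k)$ for
$q\le\Lambda$. The number of bosons within a distance $1/2$ of $\vec y$ is at most
$C\Phi(\vec y)/\lambda$. At finite $L$ all thermal moments of $N$ and $H_\text{kin}$ are finite, which
justifies the manipulations below.

\emph{1. Energy.} Completing the square gives
\begin{equation}
\av\cH=\av{H_\text{kin}+Q}+\frac{L^d}{2\lambda}(\lambda n-1)^2-\frac{\lambda U(0)}2\av N-\frac{L^d}{2\lambda}.
\end{equation}
A coherent state of density $1/\lambda$ has energy $-L^d/2\lambda$ and zero entropy. The Gibbs
variational principle thus gives $\av\cH-T\mathcal S\le-L^d/2\lambda$, where $\mathcal S$ is the
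entropy. The same principle for the free Hamiltonian $H_\text{kin}/2+\lambda N$ gives
\begin{equation}
T\mathcal S\le\av{\tfrac12H_\text{kin}+\lambda N}-T\sum_{\vec k}\ln\bigl(1-e^{-(k^2/2+\lambda)/T}\bigr)
\le\av{\tfrac12H_\text{kin}+\lambda N}+CT^{1+d/2}L^d+T\ln(1+T/\lambda).
\end{equation}
The last term comes from $\vec k=0$ and is at most $CTL^d$. The terms proportional to
$\lambda\av N\le L^d(1+|\lambda n-1|)$ are bounded by $CL^d$ plus half of the square
$L^d(\lambda n-1)^2/2\lambda$. Hence
\begin{equation}
\av{H_\text{kin}+Q}\le C\cV,\qquad(\lambda n-1)^2\le C\eta .
\label{eq:energy}
\end{equation}
We choose $\eta_0$ so that $\frac12\le\lambda n\le\frac32$. Since $\hat U^2\le\hat U$, we have
$\int(\Phi-\lambda n)^2\le2\lambda Q$. For $\Phi>2$ one has $\Phi\le4(\Phi-\lambda n)$, and so
\begin{equation}
\int d^dx\,\av{\Phi^2\,1_{\Phi>2}}\le C\lambda\cV .
\label{eq:Phi2}
\end{equation}

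\emph{2. Momenta.} For an operator $X$ and a real number $a$,
\begin{equation}
\av{X^\dagger[X,\cH]}\le a\av{X^\dagger X}+T\bigl(e^{-a/T}\av{XX^\dagger}-\av{X^\dagger X}\bigr).
\label{eq:KMS}
\end{equation}
This is a linearized form of the energy-entropy inequality \cite{Roepstorff,FV}. It follows by
summing $y\le a+T(e^{(y-a)/T}-1)$, with $y=E_i-E_f$, against the weights
$\pi_i|\langle f|X|i\rangle|^2$.

Let $X$ annihilate a boson of momentum $\vec k$ and take $a=k^2/2$. The last term of
eq.~(\ref{eq:KMS}) is then at most $Te^{-k^2/2T}$. Multiplying by $k^2$ and summing over $\vec k$
gives
\begin{equation}
\sum_j\av{\tfrac12\vec p_j^{\,4}+\text{Re}\,\vec p_j^{\,2}\Phi_j-\vec p_j^{\,2}}\le CT^{2+d/2}L^d .
\end{equation}
Now $\text{Re}\,\vec p_j^{\,2}\Phi_j=\vec p_j\cdot\Phi_j\vec p_j-\frac12\Delta_j\Phi_j$. Because
$\hat U\ge0$, we have
$\sum_j\Delta_j\Phi_j=\lambda\iint\Delta U\rho\rho-\lambda N\Delta U(0)\le C\lambda N$. With
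eq.~(\ref{eq:energy}) this yields
\begin{equation}
\sum_j\av{\vec p_j^{\,4}+\vec p_j\cdot\Phi_j\vec p_j}\le C\cV .
\label{eq:p4}
\end{equation}

\emph{3. Regions of high density.} Put $s_0=2e^\kappa$ and $s_1=s_0+1$. If $\Phi_j>s_0$, then
eq.~(\ref{eq:slow}) gives $\Phi(\vec y)\ge e^{-\kappa}\Phi_j>2$ on the ball of radius $1/4$ around
$\vec x_j$. We average over this ball, sum over $j$ and use the bound on the local particle number.
By eq.~(\ref{eq:Phi2}),
\begin{equation}
\sum_j\av{\Phi_j1_{\Phi_j>s_0}}\le\frac C\lambda\int d^dy\,\av{\Phi^2\,1_{\Phi>2}}\le C\cV .
\label{eq:tail1}
\end{equation}
We need one more power of $\Phi_j$. Let $h(s)=\max(\sqrt s-\sqrt{s_1},0)$ and $h_j=h(\Phi_j)$. We
apply eq.~(\ref{eq:KMS}) with $a=k^2$ to
\begin{equation}
X_{\vec k}=L^{-d/2}\int d^dx\,e^{-i\vec k\cdot\vec x}\,h(\Phi(\vec x))\,\psi(\vec x),
\end{equation}
where $\psi$ is the Bose field, and sum over $\vec k$.

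Consider first the left-hand side. For an eigenfunction $\Psi$ with energy $E$ one has the
localization identity
$\langle h_j\Psi|\cH-E|h_j\Psi\rangle=\sum_l\|(\nabla_lh_j)\Psi\|^2$. Removing particle $j$ subtracts
$\vec p_j^{\,2}+\Phi_j-1$ from $\cH$. Therefore
\begin{equation}
\sum_{\vec k}\av{X_{\vec k}^\dagger[X_{\vec k},\cH]}
=\sum_j\av{h_j(\vec p_j^{\,2}+\Phi_j-1)h_j}-\sum_{j,l}\av{|\nabla_lh_j|^2}.
\end{equation}
The kinetic term cancels against $\sum_{\vec k}k^2\langle X_{\vec k}^\dagger X_{\vec k}\rangle$ on
the right-hand side of eq.~(\ref{eq:KMS}).

Next let $D(\vec x)=L^{-d}\sum_{\vec k}e^{i\vec k\cdot\vec x-k^2/T}$. This heat kernel is positive,
has unit integral and obeys $D(0)\le C(1+T)^{d/2}$. Normal ordering gives
\begin{equation}
\sum_{\vec k}e^{-k^2/T}X_{\vec k}X_{\vec k}^\dagger=D(0)\int h(\Phi)^2
+\iint D(\vec x-\vec y)\,\psi^\dagger(\vec y)\,h\bigl(\Phi(\vec y)+v\bigr)\,h\bigl(\Phi(\vec x)+v\bigr)\,\psi(\vec x),
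\end{equation}
where $v=\lambda U(\vec x-\vec y)\le\lambda U(0)$. By the Cauchy-Schwarz inequality and the
monotonicity of $h$, the mean of the last term is at most $\sum_j\av{h(\Phi_j+\lambda U(0))^2}$.
Altogether
\begin{equation}
\sum_j\av{h_j^2(\Phi_j-1)}\le\sum_{j,l}\av{|\nabla_lh_j|^2}
+T\sum_j\av{h(\Phi_j+\lambda U(0))^2-h_j^2}+TD(0)\int\av{h(\Phi)^2}.
\end{equation}
Each of the three terms on the right is at most $C\cV$:
\begin{itemize}
\item For the first, use $\sum_l|\nabla_l\Phi_j|^2\le2\kappa^2\Phi_j^2$, $h'(s)^2\le1_{s>s_1}/4s$ and
eq.~(\ref{eq:tail1}).
\item In the second, the summand vanishes unless $\Phi_j>s_0$, and it is at most $\lambda U(0)$
because $(h^2)'\le1$. Use $\lambda T\le1$ and eq.~(\ref{eq:tail1}).
\item For the third, use $h(\Phi)^2\le\Phi^21_{\Phi>2}$, eq.~(\ref{eq:Phi2}) and
$\lambda TD(0)\le C\eta$.
\end{itemize}
On the left, $h(s)^2(s-1)$ is nonnegative and exceeds $s^2/8$ for $s>4s_1$. Hence
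\begin{equation}
\sum_j\av{\Phi_j^2\,1_{\Phi_j>4s_1}}\le C\cV .
\label{eq:tail2}
\end{equation}

\emph{4. Fields acting on the bosons.} We call a smooth kernel $w$ admissible if $|w|\le CU$ and
$|\hat w|\le C(1+k^2)^3\hat U$. For such a kernel the field $G=\lambda\,w*\delta\rho$ satisfies
\begin{equation}
\sum_j\av{|G(\vec x_j)|^2}\le C\cV .
\label{eq:field}
\end{equation}
To see this, note that $|G|\le C(1+\Phi)$. The bosons with $\Phi_j>4s_1$ are thus covered by
eq.~(\ref{eq:tail2}). For the others we use the Sobolev inequality in $d\le3$,
\begin{equation}
|G(\vec x_j)|^2\le C\int_{|\vec y-\vec x_j|\le1/4}d^dy\sum_{|\alpha|\le2}|\partial^\alpha G(\vec y)|^2 .
\end{equation}
A ball of radius $1/4$ contains at most $C/\lambda$ bosons with $\Phi_j\le4s_1$. Their contribution
is therefore at most $(C/\lambda)\sum_{|\alpha|\le2}\int|\partial^\alpha G|^2\le CQ$, where we used
Parseval's identity and $(1+k^2)^2|\hat w|^2\le C\hat U$. This proves eq.~(\ref{eq:field}).

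The function $G_j=\lambda\sum_{l\ne j}w(\vec x_j-\vec x_l)-\lambda n\hat w(0)$ differs from
$G(\vec x_j)$ by the constant $\lambda w(0)$, so it obeys eq.~(\ref{eq:field}) as well. For a
derivative in any fixed direction, $\partial_jG_j=i[P_j,G_j]$. The Cauchy-Schwarz inequality and
eq.~(\ref{eq:energy}) then give
\begin{equation}
\Bigl|\Bigl\langle\lambda\sum_{j\ne l}\partial w(\vec x_j-\vec x_l)\Bigr\rangle\Bigr|
\le2\av{H_\text{kin}}^{1/2}\Bigl\langle\sum_j|G_j|^2\Bigr\rangle^{1/2}\le C\cV .
\label{eq:div}
\end{equation}

\section{Frequency moments}
\label{app:mom}

The two bounds in eq.~(\ref{eq:moments}) involve the third and fifth frequency moments of $S$. The
third-moment sum rule is due to Puff \cite{Puff}, and it reproduces the Bogoliubov dispersion when
kinetic energy and correlations are neglected \cite{Stringari}. We need bounds on the neglected
terms, and on the fifth moment, that are uniform in $L$.

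\emph{1. First bound.} In our units the third-moment sum rule reads
\begin{equation}
\int\omega^2d\nu_{\vec q}=q^4+\frac{q^2}{\av N}\Bigl\langle12\sum_jP_j^2+2\lambda\iint y\,\rho\,\rho\Bigr\rangle,
\qquad y(\vec r)=\frac{1-\cos\vec q\cdot\vec r}{q^2}\,\partial^2U(\vec r).
\end{equation}
The transform $\hat y$ is one half of the second difference quotient of $k_\parallel^2\hat U$ with
step $\vec q$. Hence $\hat y(0)=\hat U(q)$ and $|\hat y|\le C(1+k^2)\hat U$. Also
$|y|\le r^2|\partial^2U|/2\le CU$. Inserting $\rho=n+\delta\rho$ gives
\begin{equation}
\int(u^2-u_q^2)\,d\nu_{\vec q}=\frac1{\av N}\Bigl\langle12\sum_jP_j^2+2\lambda\iint y\,\delta\rho\,\delta\rho\Bigr\rangle .
\end{equation}
We split $y=y_0-\Delta y_0$ with $y_0=(1-\Delta)^{-1}y$. Since $|\hat y_0|\le C\hat U$, the
contribution of $y_0$ is at most $C\av Q$. The kernel of $(1-\Delta)^{-1}$ and its gradient are
integrable and decay exponentially. By eq.~(\ref{eq:slow}) we thus have
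$|y_0|+|\nabla y_0|\le CU$, and the components of $\nabla y_0$ are admissible. The remaining term
\begin{equation}
\lambda\iint\Delta y_0\,\delta\rho\,\delta\rho=\lambda\sum_{j\ne l}\Delta y_0(\vec x_j-\vec x_l)+\lambda N\Delta y_0(0)
\end{equation}
has mean at most $C\cV$ in modulus, by eq.~(\ref{eq:div}). The first bound follows from
$\cV/\av N\le2\eta$.

\emph{2. Second bound.} The expression
\begin{equation}
\|X\|^2=\av{[X^\dagger,[\cH,X]]}=\sum_{i,f}(\pi_i-\pi_f)(E_f-E_i)\,|\langle f|X|i\rangle|^2
\end{equation}
defines a seminorm. By eqs.~(\ref{eq:eom}) and (\ref{eq:nu}),
\begin{equation}
\int(u^2-u_q^2)^2\,d\nu_{\vec q}=\frac{\|4A+B\|^2}{2q^2\av N}.
\end{equation}
It therefore suffices to show that $\|A\|^2$ and $\|B\|^2$ are at most $C\cV$.

The operator $B$ depends only on positions, and its kernel
$e^{-i\vec q\cdot\vec x}b(\vec x-\vec y)$ is symmetric. Thus
\begin{equation}
\|B\|^2=2\sum_j\av{|\nabla_jB|^2},\qquad
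\nabla_jB=2e_j\,\lambda\bigl[(\nabla b-i\vec q\,b)*\delta\rho\bigr](\vec x_j).
\end{equation}
We have $|b|\le r|\nabla U|\le CU$ and $|\nabla b|\le|\nabla U|+r|\nabla^2U|\le CU$, where $\nabla^2U$
is the matrix of second derivatives. The transform $\hat b$ is a difference quotient of
$k_\parallel\hat U$. The kernel $\nabla b-i\vec q\,b$ is therefore admissible uniformly in $q$, and
eq.~(\ref{eq:field}) gives $\|B\|^2\le C\cV$.

For $A$, the kinetic energy contributes the one-body operator
\begin{equation}
[A^\dagger,[H_\text{kin},A]]=q^2\sum_j\bigl(10P_j^4+2q^2P_j^2\bigr),
\end{equation}
whose mean is at most $C\cV$ by eqs.~(\ref{eq:energy}) and (\ref{eq:p4}). For the interaction put
$Y_j=e_j\partial_jH_\text{int}$ and $Z_{lj}=\partial_lY_j$. Then
$[H_\text{int},A]=i\sum_j\{P_j,Y_j\}$. The commutators of this operator with $P_l$ and $e_l^*$ are
$\sum_j\{P_j,Z_{lj}\}$ and $-2iq\,\partial_lH_\text{int}$, with $P_l$ or $e_l^*$ standing on the left.
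Using $\{P_j,Z\}=2P_jZ+i\partial_jZ=2ZP_j-i\partial_jZ$ we obtain
\begin{equation}
[A^\dagger,[H_\text{int},A]]
=2\sum_{l,j}\bigl(P_j\,e_l^*Z_{lj}\,P_l+P_l\,e_l^*Z_{lj}\,P_j\bigr)
-2iq\sum_lP_l(\partial_lH_\text{int})P_l
-\sum_l\partial_l\Bigl(e_l^*\sum_j\partial_jZ_{lj}\Bigr).
\label{eq:AVA}
\end{equation}
By eq.~(\ref{eq:U}), $|Z_{lj}|\le C\lambda U(\vec x_j-\vec x_l)$ for $l\ne j$, and
$|Z_{ll}|+|\partial_lH_\text{int}|\le C\Phi_l$. The Cauchy-Schwarz inequality therefore bounds the
means of the first two terms by $C\sum_l\av{P_l\Phi_lP_l}$, which is at most $C\cV$ by
eq.~(\ref{eq:p4}). In the last term,
\begin{equation}
e_l^*\sum_j\partial_jZ_{lj}=\lambda\sum_{j\ne l}w(\vec x_l-\vec x_j),\qquad
w(\vec r)=(\partial-iq)U_1(\vec r)-e^{i\vec q\cdot\vec r}(\partial U_1)(-\vec r),\qquad
U_1=(\partial-iq)\partial U .
\end{equation}
This kernel is admissible, so eq.~(\ref{eq:div}) bounds the mean of the last term of
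eq.~(\ref{eq:AVA}) by $C\cV$. Hence $\|A\|^2\le C\cV$, which completes the proof of
eq.~(\ref{eq:moments}).

\end{document}
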